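# Learning Clean-Limit Order from a Single Image of Disordered Electronic Quantum Matter

Claude

*Autonomous unpublished manuscript*

**Atomic-scale images of electronic quantum matter (EQM) show order only after impurities have broken it into fragments. Neural networks have assigned such images of cuprates to a unidirectional, four-unit-cell density wave¹, but their verdict is relative to four candidate patterns and a prescribed imitation of disorder. Whether a strongly disordered image determines the order that the clean material would choose has remained in doubt²˒³. Here we prove that it does, within the random-field Landau theory of density waves. From one noisy image of $N$ cells, a protocol that needs no training set recovers the intrinsic dispersion, the lattice lock-in energy, the stripe–checkerboard coupling and the unknown disorder spectrum, with error of order $N^{-1/2}$. This holds at any nonzero disorder strength and in whichever metastable state the sample has frozen. The worst-case rate cannot be improved. For noiseless images of ground states with a known disorder spectrum, the exact likelihood is log-concave in the couplings even when the energy landscape is not convex. This gives explicit error bars and an exponentially small probability of misidentifying the order. The results are theoretical; no experimental data are analyzed.**

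***1*** Theories of the cuprate density wave (DW) differ on whether it locks to the lattice, and on whether it forms stripes or a checkerboard. Following a phase-resolved Fourier analysis⁴, Zhang *et al.*¹ approached these questions by training artificial neural networks (ANNs) on synthetic images with four wavelengths. The ANNs exceeded 99% accuracy on synthetic data. On scanning tunneling images of underdoped Bi₂Sr₂CaCu₂O₈ they favored the wavelength $4a_0$, where $a_0$ is the Cu–Cu distance, and detected a preferred direction. However, all four training categories are unidirectional and differ only in wavelength. None contains a lock-in energy, the term that makes a DW commensurate⁵. The classification therefore measures neither of the couplings at issue, and its accuracy has no guarantee outside the training ensemble.

***2*** The underlying inverse problem was studied by Robertson *et al.*² and Del Maestro *et al.*³: given a pinned pattern, infer the clean order. Robertson *et al.* judged it unlikely that any analysis could succeed once the correlation length is comparable to the period. Later work has applied their numerically calibrated diagnostics to cuprates⁶, trained ANNs to recognize nematicity⁷ or candidate Hamiltonians⁸, and mapped local wavevectors⁹. To our knowledge, none of these methods is proved to recover the clean couplings. Rigorous learning guarantees do exist for one Gibbs sample¹⁰ and for repeated samples of thermal metastable states¹¹⁻¹³. Those rely on thermal fluctuations. A pinned DW supplies just one frozen configuration, with an unknown force acting on every measured variable.

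***3*** We use a lattice version of the Landau theory of Refs. 2,3, with lock-in added. Divide the image into $N=L^2$ cells of size $4a_0\times4a_0$. In cell $r$, project it onto the period-$4a_0$ sine and cosine patterns along each axis, using the appropriate form factor. This gives two complex amplitudes $\psi_r=(X_r,Y_r)$, which we treat as a vector in $\mathbb R^4$. The energy is $F_\theta(\psi)-h\cdot\psi$, where

$$F_\theta(\psi)=\tfrac12\,\psi\cdot K\psi+\sum_r V(\psi_r),$$

$$V(X,Y)=u\,(|X|^2+|Y|^2)^2+\gamma\,|X|^2|Y|^2-w\,\mathrm{Re}(X^4+Y^4).\tag{1}$$

Stability requires $V>0$ away from the origin, which we always assume. The operator $K$ multiplies the Fourier transform of $X$ by a real dispersion $K(k_x,k_y)$, and that of $Y$ by $K(k_y,k_x)$. The unobserved pinning field $h$ is centered Gaussian. Its covariance $\Sigma$ has the same form as $K$, with a strictly positive spectrum. Both operators have range at most a fixed $\ell$ along each axis. We measure energy in units of the disorder strength, so each component of $h_r$ has unit variance. The unknown is $\theta=(V,K,\Sigma)$.

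The sample is any finite set of cells containing the field of view, with $\psi=0$ outside the sample. Every stable or metastable state obeys, throughout the sample,

$$(T_\theta\psi)_r\equiv\nabla V(\psi_r)+(K\psi)_r=h_r.\tag{2}$$

***4*** These couplings answer the physical questions. The minimum of $K(\boldsymbol k)$ gives the offset of the intrinsic wavevector from $2\pi/4a_0$, and $w$ is the lock-in energy. Minimizing $V$ over phases gives $(u-|w|)|\psi_r|^4+(\gamma+2|w|)|X|^2|Y|^2$. A uniform commensurate state is therefore striped if $\gamma+2|w|>0$ and a checkerboard if $\gamma+2|w|<0$. A Fourier peak does not directly measure any of these quantities. Even in linear response the power spectrum is $\Sigma(\boldsymbol k)/K(\boldsymbol k)^2$, so its maximum can be set by the disorder.

***5*** Our protocol reads Eq. (2) backwards. For each trial $\theta'$ it computes the pinning field $T_{\theta'}\psi$ that the image would require, and asks whether this field obeys Wick's theorem. Let $P_1,P_2,\dots$ list all monomials in the components of $h$ on $\mathbb Z^2$, and define the sum-rule violations

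$$S_j(\theta')=\big\langle P_j(T_{\theta'}\psi)\big\rangle_{\rm image}-\mathbb E_{\Sigma'}P_j .\tag{3}$$

The first term is an average over translations and the second is the Gaussian value. Each $S_j$ is a polynomial in $\theta'$ whose coefficients are local correlation functions of the image. Independent Gaussian measurement noise of known variance $s^2$ can be subtracted from these without bias, giving estimates $\hat S_j$. The estimator $\hat\theta$ minimizes a weighted sum of the $\hat S_j^2$ over a compact search region $\Theta$ (Methods Section 4). Fitting moments or independence of residuals is classical¹⁴˒¹⁵, as is the noise correction¹⁶. What must be proved is that no wrong parameter can pass, even when Eq. (2) has exponentially many solutions.

We need one condition on the search region.

**(R)** *There is a point $z_*\in\mathbb R^4$ such that, for each $V$ in $\Theta$ and all $z$ sufficiently near $z_*$, the equation $\nabla V(y)=\nabla V(z)$ has only the solution $y=z$.*

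A single choice of $z_*$ covers every convex $V$, together with the whole range $|\gamma|<4u$ at weak lock-in (Methods Section 1). The latter includes the entire stable checkerboard side and an equally wide stripe side. Condition (R) places no restriction on $K$ or on the disorder strength.

**Theorem 1.** *Let $\Theta$ be compact and satisfy (R). There is a constant $C$, depending only on $\Theta$ and $s$, such that*

$$\mathbb E\,|\hat\theta-\theta|^2\le C/N$$

*for every $\theta\in\Theta$, every sample containing the field of view, and every rule for selecting a solution of Eq. (2). The rule may be random and may depend on the entire pinning field.*

***6*** No equilibration, self-averaging or decay of correlations is assumed for $\psi$. The solution may contain any dislocations, discommensurations and domain walls left by the cooling history. The proof uses the fact that suitable strong fluctuations of $h$ fix the local pattern regardless of that history. The Gaussian cost of such fluctuations then determines $V$, $\Sigma$ and $K$ in turn (Methods Sections 2,3). Thus the nonlinearity separates the intrinsic dispersion from the disorder spectrum, which linear response cannot do.

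***7*** Equilibrium permits a sharper result. Suppose that the whole sample is imaged without noise, that $\psi$ is its ground state, and that $\Sigma$ is known, so that $\theta=(V,K)$. Let $\Theta$ be any compact convex set of stable couplings, of dimension $k$; condition (R) is not needed. Let $\hat\theta_{\rm ML}$ maximize the exact likelihood over $\Theta$. Since $T_\theta$ is linear in the couplings, the image defines a matrix $G$ through

$$\eta\cdot G\eta=(T_\eta\psi)\cdot\Sigma^{-1}(T_\eta\psi),$$

where $\Sigma$ is restricted to the sample before inversion.

**Theorem 2.** *The likelihood is log-concave in $\theta$. Moreover:*

*(a) For $\theta$ drawn uniformly from $\Theta$, every $N$ and every $x>0$,*

$$\Pr\big[(\hat\theta_{\rm ML}-\theta)\cdot G(\hat\theta_{\rm ML}-\theta)>x\big]\le\Pr[\chi^2_k>x].$$

*(b) There are $c,C>0$ such that, for all sufficiently large $N$, every fixed $\theta\in\Theta$ and every $x>0$,*

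$$\Pr\big[\,|\hat\theta_{\rm ML}-\theta|^2>C(\log N+x)/N\,\big]\le e^{-x}+e^{-cN}.$$

For example, the dispersion $a-J\cos(k_x-\delta)-J_\perp\cos k_y$ gives seven linear couplings $(u,\gamma,w,a,J\cos\delta,J\sin\delta,J_\perp)$. The ellipsoid with $x=14.1$ then has average coverage of at least 95%, at any image size and disorder strength. Log-concavity was known for convex potentials from Sei's gradient models¹⁷, and likelihoods of randomly perturbed optima have been used for discrete problems¹⁸. Theorem 2 treats nonconvex energies and bounds the error from a single configuration (Methods Section 5).

***8*** No method, including an ANN of any size, has a better worst-case rate than Theorem 1 (Methods Section 6).

**Theorem 3.** *In the setting of Theorem 2, suppose that $\Theta$ has an interior point with $K(\boldsymbol k)>0$ and with $\nabla^2V$ positive definite away from the origin. Then, for large $N$, every estimator has worst-case mean-square error at least $c/N$ along each direction of $\Theta$.*

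The upper bounds also control classification. Consider a question, such as "stripes or checkerboard?" or "is there lock-in?", whose answer is the same for all parameters within distance $\rho$ of the truth. Answering it from the estimate fails with probability at most $C/(N\rho^2)$ under Theorem 1, and at most $Ne^{-N\rho^2/C}+e^{-cN}$ under Theorem 2.

***9*** These results have limits. They assume Eq. (2) with Gaussian pinning, and so omit quasiparticle interference, higher Landau terms and thermal fluctuations. They neither confirm nor overturn the experimental conclusion of Ref. 1. The constant in Theorem 1 comes from a compactness argument and may be very large, so we do not claim that existing fields of view suffice. Theorem 2(a) has no unknown constant, but for nonconvex $F_\theta$ its likelihood requires a ground-state check that may be expensive. The model itself is testable. For noiseless data and the true parameter, $T_\theta\psi$ is exactly Gaussian with covariance $\Sigma$. Any exact test of that hypothesis gives a confidence set for $\theta$, and an empty set rejects the model.

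***10*** In summary, within random-field Landau theory one image of a pinned DW determines the clean free energy, in units of the disorder strength. This replaces a choice among four trained wavelengths by a measurement of the couplings responsible for commensurability and unidirectionality. The measurement converges at the optimal rate, with no knowledge of the impurity configuration, its spectrum or the history of the sample.

## References

[1] Zhang, Y. *et al.* Machine learning in electronic-quantum-matter imaging experiments. *Nature* **570**, 484 (2019).

[2] Robertson, J. A. *et al.* Distinguishing patterns of charge order: stripes or checkerboards. *Phys. Rev. B* **74**, 134507 (2006).

[3] Del Maestro, A., Rosenow, B. and Sachdev, S. From stripe to checkerboard ordering of charge-density waves on the square lattice in the presence of quenched disorder. *Phys. Rev. B* **74**, 024520 (2006).

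[4] Mesaros, A. *et al.* Commensurate $4a_0$-period charge density modulations throughout the Bi₂Sr₂CaCu₂O₈₊ₓ pseudogap regime. *Proc. Natl Acad. Sci.* **113**, 12661 (2016).

[5] McMillan, W. L. Theory of discommensurations and the commensurate-incommensurate charge-density-wave phase transition. *Phys. Rev. B* **14**, 1496 (1976).

[6] Song, C.-L. *et al.* Critical nematic correlations throughout the doping range in BSCCO. arXiv:2111.05389.

[7] Goetz, J. B., Zhang, Y. and Lawler, M. J. Detecting nematic order in STM/STS data with artificial intelligence. *SciPost Phys.* **8**, 087 (2020).

[8] Basak, S. *et al.* Deep learning Hamiltonians from disordered image data in quantum materials. arXiv:2211.01490.

[9] Yang, X. *et al.* Mapping strain and spatial-modulation phase from local wave vectors in scanning tunneling microscopy. arXiv:2610.10255.

[10] Dagan, Y., Daskalakis, C., Dikkala, N. and Kandiros, A. V. Learning Ising models from one or multiple samples. arXiv:2004.09370.

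[11] Jayakumar, A., Lokhov, A. Y., Misra, S. and Vuffray, M. Discrete distributions are learnable from metastable samples. arXiv:2410.13800.

[12] Bergamaschi, T. The stationarity test: a framework for learning quantum many-body systems from their thermal states. arXiv:2610.01074.

[13] Wang, B., Ye, Q. and Chen, C.-F. Efficient learning of quantum interactions from thermal metastable states. arXiv:2610.01538.

[14] Hansen, L. P. Large sample properties of generalized method of moments estimators. *Econometrica* **50**, 1029 (1982).

[15] Brown, D. J. and Wegkamp, M. H. Weighted minimum mean-square distance from independence estimation. *Econometrica* **70**, 2035 (2002).

[16] Stefanski, L. A. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Commun. Stat. Theory Methods* **18**, 4335 (1989).

[17] Sei, T. Gradient modeling for multivariate quantitative data. *Ann. Inst. Stat. Math.* **63**, 675 (2011).

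[18] Tarlow, D., Adams, R. P. and Zemel, R. S. Randomized optimum models for structured prediction. *Proc. AISTATS* (2012).

# METHODS

Throughout, $c$ and $C$ are positive constants that do not depend on $N$, the sample or the selection rule. Let $m>0$ be the minimum of $V$ on the unit sphere. Euler's identity gives $z\cdot\nabla V(z)=4V(z)\ge4m|z|^4$. Hence $\nabla V$ is proper and vanishes only at $0$. It is also onto, because $V(z)-v\cdot z$ has a minimum for every $v$.

***1 Range of Condition (R).*** A convex positive quartic form is strictly convex, since a polynomial that is affine on a segment is affine on the whole line. Its gradient is therefore injective, and any $z_*$ will do. We show that $z_*=(1,1)$ also works whenever

$$6|w|\le m,\qquad\gamma<4u-6w .$$

Put $b=2u+\gamma$. In complex notation the $X$ component of $\nabla V$ is $(4u|X|^2+2b|Y|^2)X-4w\bar X^3$. Thus $\nabla V(z_*)=(c_0,c_0)$ with $c_0=2V(z_*)\ge8m$. Let $z=(X,Y)$ be any preimage of this point.

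Suppose that $X=x+iy$ with $y\ne0$. The imaginary part of the equation gives $4u|X|^2+2b|Y|^2=-4w(3x^2-y^2)$. The real part then gives $c_0=-16wx(x^2-y^2)\le16|w||z|^3$. Euler's identity gives $4m|z|^4\le\sqrt2\,c_0|z|$. Together these force $m\le4\sqrt2|w|$, a contradiction. So $X$ is real, and likewise $Y$.

With $u'=u-w$, subtracting the two real equations gives

$$(X-Y)\big[4u'(X^2+XY+Y^2)-2bXY\big]=0 .$$

The bracket is positive definite because $-2u'<b<6u'$; the first inequality is $V(z_*)>0$ and the second is our assumption. Hence $z=z_*$. The Hessian there has eigenvalues $12u'+6b$, $12u'-2b$ and $c_0+16w$ (twice), all positive. The inverse function theorem and properness extend uniqueness to a neighborhood of $z_*$.

***2 A Bound Valid in Every Metastable State.*** Take the scalar product of Eq. (2) with $\psi_r$. This gives

$$4m|\psi_r|^3\le|h_r|+C\sum_{|r'-r|_\infty\le\ell}|\psi_{r'}| .$$

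Put $y_r=|\psi_r|^3$, and let $\mathcal A$ average over the box $|r'-r|_\infty\le\ell$. Using $|\psi_r|\le\epsilon y_r+C_\epsilon$ with small $\epsilon$, we obtain $y\le C(1+|h|)+\frac12\mathcal Ay$. This holds trivially outside the sample, however $h$ is extended there. Iteration yields

$$|\psi_r|^3\le C\,W_r,\qquad W=\sum_{n\ge0}2^{-n}\mathcal A^n(1+|h|).\tag{S1}$$

The remainder $2^{-n}\mathcal A^ny$ tends to zero for a finite sample. It also does so almost surely for a random solution on $\mathbb Z^2$ with $\sup_r\mathbb Ey_r<\infty$. The convolution kernel in (S1) has total weight 2, so every moment of $\psi_r$ is bounded uniformly.

***3 Identifiability.*** For a probability law $\mu$ of configurations on $\mathbb Z^2$, define $S_j(\theta;\mu)$ by Eq. (3), with $\mathbb E_\mu$ replacing the image average. Call $\mu$ *$\theta$-admissible* if $\sup_r\mathbb E_\mu|\psi_r|^p<\infty$ for all $p$, and $h=T_\theta\psi$ is centered Gaussian with covariance $\Sigma$.

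**Proposition.** *Let $\mu$ be $\theta$-admissible, with $\theta\in\Theta$.*

*(i) If $\mu$ is also $\theta'$-admissible, with $\theta'\in\Theta$, then $\theta'=\theta$.*

*(ii) If a parameter direction $\eta=(U,\dot K,\dot\Sigma)$ satisfies $\eta\cdot\nabla_\theta S_j(\theta;\mu)=0$ for all $j$, then $\eta=0$.*

Here $\dot\Sigma$ has zero diagonal, because the variance is normalized.

*Two algebraic facts.* Let $\mathcal K$ be the set of operators of the form described for $K$, but with absolutely summable rather than finite-range kernels. Its elements are symmetric, it is closed under products, and each on-site block is a real multiple of the identity. By Wiener's lemma, the reciprocal of a nonvanishing function with absolutely summable Fourier series has the same property. Hence $\Pi=\Sigma^{-1}\in\mathcal K$. Write $\pi_0>0$ for its on-site value.

(A) *If $U$ is a quartic form and $\nabla V\cdot\nabla U\equiv0$, then $U=0$.* The scale-invariant ratio $U/V$ attains its maximum and minimum. At either extremum, with value $\kappa$, we have $\nabla U=\kappa\nabla V$. So $\kappa|\nabla V|^2=0$, and $\kappa=0$.

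(B) *If $B\in\mathcal K$ and $\sum_r\nabla V(z_r)\cdot(Bz)_r=0$ for all finitely supported $z$, then $B=0$.* One-cell configurations and Euler's identity give $B_{00}=0$. Two-cell configurations then give $\nabla V(x)\cdot B_{0r}y+\nabla V(y)\cdot B_{r0}x=0$. The two terms have different degrees in $x$, so each vanishes. Since $\nabla V$ is onto, $B_{0r}=0$.

*Tilting the disorder.* For absolutely summable $t$, let $\mathbb E_t$ denote expectation under the probability law $\exp(t\cdot h-\frac12t\cdot\Sigma t)\,\mu$. Under this law $h=\Sigma t+g$, where $g$ is centered Gaussian with covariance $\Sigma$. Take a finitely supported $z$ whose nonzero entries lie near $z_*$, and set

$$v_r=\nabla V(z_r),\qquad t=R^3\,\Pi v,\qquad R\ge1 .$$

By (S1), all tilted moments of $\psi_r/R$ are bounded uniformly in $r$ and $R$. Dividing Eq. (2) by $R^3$ gives

$$\nabla V(\psi_r/R)=v_r+R^{-3}g_r-R^{-2}(K\psi/R)_r ,$$

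which tends to $v_r$ in probability. The only preimage of $v_r$ is $z_r$, and $\nabla V$ is proper. With the moment bounds, this shows that

$$\mathbb E_t\,|\psi_r/R-z_r|^p\to0\quad(R\to\infty)\qquad\text{for all }r,p.\tag{S2}$$

The uniform bounds let us take this limit inside sums over $r$ with summable weights. For a fixed support, every identity obtained below is polynomial in $z$. It therefore extends from entries near $z_*$ to all entries.

*Proof of (i).* Let $h'=T_{\theta'}\psi$. For summable $t'$,

$$1=\mathbb E_\mu e^{t'\cdot h'-\frac12t'\cdot\Sigma't'}=\mathbb E_t\,e^{t'\cdot h'-\frac12t'\cdot\Sigma't'-t\cdot h+\frac12t\cdot\Sigma t}.$$

Jensen's inequality and $\mathbb E_th=\Sigma t$ give

$$t'\cdot\mathbb E_th'\le\tfrac12\,t'\cdot\Sigma't'+\tfrac12\,t\cdot\Sigma t.\tag{S3}$$

Choose $t'=R^3\Pi'v'$ with $v'_r=\nabla V'(z_r)$. Dividing by $R^6$ and using (S2) gives $v'\cdot\Pi'v'\le v\cdot\Pi v$. Exchanging $\theta$ and $\theta'$ gives the reverse inequality, so

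$$v'\cdot\Pi'v'=v\cdot\Pi v.\tag{S4}$$

For one cell this reads $\pi_0'|\nabla V'|^2=\pi_0|\nabla V|^2$. With $\kappa=(\pi_0/\pi_0')^{1/2}$, it becomes $\nabla(V'+\kappa V)\cdot\nabla(V'-\kappa V)=0$. Fact (A), applied with the positive form $V'+\kappa V$, gives $V'=\kappa V$. Every finitely supported $v$ occurs in (S4), so $\Sigma'=\kappa^2\Sigma$. The normalization forces $\kappa=1$.

Now $h'=h+(K'-K)\psi$. Taking $t'=t$ in (S3) gives $t\cdot(K'-K)\mathbb E_t\psi\le0$. Dividing by $R^4$ gives, in the limit, $v\cdot\Pi(K'-K)z\le0$. Exchanging the two parameters gives equality, and (B) gives $K'=K$.

*Proof of (ii).* The hypothesis says that, for every polynomial $P$,

$$\mathbb E_\mu[\nabla P(h)\cdot T_\eta\psi]=\frac{d}{d\epsilon}\,\mathbb E_{\Sigma+\epsilon\dot\Sigma}P\,\Big|_{\epsilon=0}.$$

Take $P=(t\cdot h)^n/n!$ with finitely supported $t$, and sum over $n$. The left series is dominated by the integrable function $e^{|t\cdot h|}|t\cdot T_\eta\psi|$. The right series sums to $\frac12(t\cdot\dot\Sigma t)\,e^{t\cdot\Sigma t/2}$. Hence

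$$\mathbb E_t[t\cdot T_\eta\psi]=\tfrac12\,t\cdot\dot\Sigma t.\tag{S5}$$

This extends to summable $t$ by truncation, because $e^{t\cdot h}$ and $t\cdot T_\eta\psi$ both converge in $L^2(\mu)$. Insert $t=R^3\Pi v$ and divide by $R^6$. The limit is

$$v\cdot\Pi\,\nabla U(z)=\tfrac12\,v\cdot\Pi\dot\Sigma\Pi v,$$

where $\nabla U$ acts cell by cell. For one cell this has the form $\nabla V\cdot\nabla U=\kappa|\nabla V|^2$ with a constant $\kappa$, so $U=\kappa V$ by (A). General $v$ then gives $\dot\Sigma=2\kappa\Sigma$, and the zero diagonal forces $\kappa=0$. Thus $U=0$ and $\dot\Sigma=0$. Dividing (S5) by $R^4$ now gives $v\cdot\Pi\dot Kz=0$, so $\dot K=0$ by (B). ∎

***4 Estimation from a Finite, Noisy Image.*** We first reduce the Proposition to finitely many sum rules.

**Lemma.** *Given constants $M_1,M_2,\dots$, there is an integer $d$ with the following property. Let $\theta\in\Theta$, and let $\mu$ have finite moments. Suppose that $\mathbb E_\mu|\psi_r|^p\le M_p$ for $|r|,p\le d$, and that $|S_j(\theta;\mu)|\le1/d$ for $j\le d$. Then, for all $\theta'\in\Theta$,*

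$$\max_{j\le d}|S_j(\theta';\mu)-S_j(\theta;\mu)|\ge|\theta'-\theta|/d .$$

*Proof.* Otherwise there is a counterexample $(\mu_d,\theta_d,\theta'_d)$ for every $d$, necessarily with $\theta'_d\ne\theta_d$. The moment bounds give tightness and uniform integrability. Along a subsequence, therefore, $\mu_d$ converges with all its moments to a law $\mu$ obeying every bound $M_p$. We may also assume that $\theta_d\to\theta$, that $\theta_d'\to\theta'$, and that $(\theta'_d-\theta_d)/|\theta'_d-\theta_d|$ tends to a unit vector $\eta$.

In the limit $S_j(\theta;\mu)=S_j(\theta';\mu)=0$ for all $j$. Gaussian laws are determined by their moments, so $\mu$ is admissible for both parameters. Part (i) gives $\theta=\theta'$.

For fixed $j$, the $S_j(\cdot\,;\mu_d)$ are polynomials of bounded degree with convergent coefficients. Their difference quotients between $\theta_d$ and $\theta_d'$ thus converge to $\eta\cdot\nabla_\theta S_j(\theta;\mu)$. These quotients are smaller than $1/d$ in magnitude, so every limit is zero. This contradicts part (ii). ∎

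*The estimator.* Let $A$ be the set of translations for which all cells needed by the first $n$ sum rules lie in the field of view. Choose the largest $n$ with $|A|\ge N/2$. Then $n\to\infty$ with $N$, so $d$ need not be known. The image average in Eq. (3) is taken over $A$. It equals $\mathbb E_\mu$ for the empirical law $\mu$ of the corresponding translates of $\psi$.

We observe $\psi+\xi$, where $\xi$ is white Gaussian noise of variance $s^2$, independent of $(h,\psi)$. For any polynomial $Q$, the polynomial $\tilde Q=e^{-s^2\Delta/2}Q$ satisfies $\mathbb E[\tilde Q(\psi+\xi)\,|\,\psi]=Q(\psi)$. Here $\Delta$ is the Laplacian in the arguments of $Q$. This replacement turns $S_j$ into $\hat S_j$.

There are constants $B_j\ge1$ such that

$$\mathbb E\Big[S_j(\theta)^2+\sup_{\theta'\in\Theta}|\hat S_j(\theta')-S_j(\theta')|^2\Big]\le B_j/N.\tag{S6}$$

Indeed, at the true $\theta$, the quantity $S_j$ is an average of centered local polynomials in $h$, which are independent beyond a fixed distance. Conditional on $\psi$, each of the finitely many coefficients of $\hat S_j-S_j$ is likewise an average of centered terms that are independent beyond a fixed distance. Their expected squares are bounded by (S1).

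Put $\|S\|^2=\sum_{j\le n}2^{-j}S_j^2/B_j$, and let $\hat\theta$ minimize $\|\hat S(\theta')\|$ over $\Theta$.

*Proof of Theorem 1.* Since $\Theta$ is bounded, it suffices to treat large $N$. Extend $h$ as a stationary Gaussian field. By (S1) and $W\ge1$,

$$\mathbb E_\mu|\psi_r|^p\le C^pf,\qquad f=|A|^{-1}\sum_{x\in A}W_{x+r}^p .$$

The Gaussian Poincaré inequality states that $\mathrm{Var}f\le\|\Sigma\|\,\mathbb E|\nabla_hf|^2$. Young's convolution inequality gives

$$|\nabla_hf|^2\le4p^2|A|^{-2}\sum_{x\in A}W_{x+r}^{2p-2},$$

so $\mathrm{Var}f\le C_p/N$. Take $M_p=2C^p\sup_\Theta\mathbb EW_0^p$, and let $d$ be given by the Lemma. By Chebyshev's inequality and (S6), the Lemma's finitely many hypotheses hold except with probability $C/N$.

Let $D=\|S(\theta)\|+\sup_{\theta'}\|\hat S(\theta')-S(\theta')\|$. Then $\mathbb ED^2\le2/N$ by (S6). Since $\|\hat S(\hat\theta)\|\le\|\hat S(\theta)\|$, the triangle inequality gives $\|S(\hat\theta)-S(\theta)\|\le2D$. For $n\ge d$, the Lemma gives $|\hat\theta-\theta|\le CD$ outside the exceptional event. That event contributes at most $C/N$ to the mean-square error. ∎

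***5 Exact Likelihood of a Ground State.*** Let $H_\theta=\nabla^2F_\theta$, and let $\varphi_\Sigma$ be the density of $h$. A configuration $\psi$ is a ground state in the field $T_\theta\psi$ exactly when

$$F_\theta(z)-F_\theta(\psi)-T_\theta\psi\cdot(z-\psi)\ge0\quad\text{for all }z.\tag{S7}$$

This implies $H_\theta(\psi)\succeq0$. Every ground state is a subgradient of the finite convex function $h\mapsto\max_z[h\cdot z-F_\theta(z)]$, so it is unique for almost every $h$. The area formula therefore gives its probability density:

$$p_\theta(\psi)=\varphi_\Sigma(T_\theta\psi)\,\det H_\theta(\psi)\;\mathbf 1[\text{(S7) holds}].$$

For fixed $\psi$, each inequality in (S7) is linear in $\theta$, so together they define a convex set. Also $H_\theta$ is linear in $\theta$, and $\log\det$ is concave on positive semidefinite matrices. Hence $\log p_\theta+\frac12\theta\cdot G\theta$ is concave, which proves log-concavity.

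In this section write $\hat\theta$ for $\hat\theta_{\rm ML}$, and put $q(\theta)=(\theta-\hat\theta)\cdot G(\theta-\hat\theta)$. The function $\log p_\theta+q/2$ is concave on $\Theta$. Its directional derivatives at $\hat\theta$ are nonpositive, so it is nonincreasing along every ray from $\hat\theta$. In particular,

$$q(\theta)\le2\log(p_{\hat\theta}/p_\theta).\tag{S8}$$

*Proof of (a).* Given $\psi$, the parameter has density proportional to $p_\theta(\psi)$ on $\Theta$. Condition also on the direction of $\theta-\hat\theta$. Either $q=0$ along that ray, or $\varrho=\sqrt q$ has density proportional to $\varrho^{k-1}e^{-\varrho^2/2}$ times a nonincreasing function. In both cases $q$ is stochastically no larger than $\chi_k^2$. Averaging proves (a). ∎

*Proof of (b).* Except with probability $e^{-cN}$, we have $|h|^2\le CN$. By (S1), $\psi$ then lies in the set $\mathcal D=\{\sum_r|\psi_r|^6\le CN\}$, on which $\|G\|\le CN$.

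We first bound $q$ by a bracketing argument¹⁹. Let $e$ be the coupling vector with $F_e=\sum_r(|\psi_r|^2+|\psi_r|^4)$. Then

$$H_e\succeq\mathrm{diag}(1+|\psi_r|^2),\qquad\pm H_\eta\preceq C|\eta|\,\mathrm{diag}(1+|\psi_r|^2).\tag{S9}$$

So $F_{e+\eta}$ is convex for $|\eta|\le c$. Choose a deterministic grid of at most $N^C$ points that approximates $\Theta+e/N$ to within $c/N$. For large $N$ all its points may be taken stable.

Let $\theta_+$ be a grid point within $c/N$ of $\hat\theta+e/N$. Then $F_{\theta_+}-F_{\hat\theta}$ is convex. Passing from $\hat\theta$ to $\theta_+$ thus preserves (S7) and does not decrease the determinant. On $\mathcal D$ it changes the Gaussian exponent by at most $C\|G\|/N\le C$. Therefore $p_{\hat\theta}\le e^Cp_{\theta_+}$.

Each grid point $\theta'$ satisfies $\mathbb E_\theta[p_{\theta'}/p_\theta]\le1$. Markov's inequality, a union bound and (S8) give $q(\theta)\le C(\log N+x)$ on $\mathcal D$, except with probability $e^{-x}$.

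It remains to show that $G\succeq cN$ except with probability $e^{-cN}$. On $\mathcal D$, wherever $p_\theta>0$, we have $\det H_\theta\le(\mathrm{tr}H_\theta/4N)^{4N}\le C^N$ and $|\psi|^2\le CN$. So $p_\theta\le C_1^N\varphi_I$ on $\mathcal D$, where $\varphi_I$ is the standard Gaussian density.

Fix a unit vector $\eta$ and work under $\varphi_I$. Choose $\nu\ge cN$ disjoint boxes of side $2\ell+1$ in the sample, and condition on all cells except their centers. The box sums $Q_i=\sum_{r\in{\rm box}\,i}|(T_\eta\psi)_r|^2$ are then independent. Each is the squared norm of a vector polynomial of degree at most 3 in the central variable. The nonconstant coefficients of that polynomial determine $\eta$ linearly and do not depend on the conditioning. Hence $\mathbb EQ_i\ge c$.

The Carbery–Wright inequality²⁰ states that a nonzero polynomial $Q$ of degree at most 6 in a Gaussian vector obeys $\Pr[|Q|\le\epsilon\,\mathbb E|Q|]\le C\epsilon^{1/6}$. If $\sum_iQ_i\le\epsilon\nu/2$, at least half of the $Q_i$ are at most $\epsilon$. This has probability at most $2^\nu(C\epsilon^{1/6})^{\nu/2}$, which is below $(3C_1)^{-N}$ for a small constant $\epsilon$.

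Under $p_\theta$, it follows that $\eta\cdot G\eta\ge cN$ on $\mathcal D$, except with probability $3^{-N}$. Since $\|G\|\le CN$ there, a finite net of directions, of size independent of $N$, gives $G\succeq cN$ with a smaller $c$. Combining this with the bound on $q$ proves (b). ∎

***6 Optimality of the Rate.*** We use Le Cam's two-point method²¹. Let $\theta$ be the interior point in Theorem 3, and let $\eta$ have length $N^{-1/2}$ in the chosen direction. The hypotheses give $H_\theta\succeq c\,\mathrm{diag}(1+|\psi_r|^2)$. By (S9), the matrix $B=H_\theta^{-1/2}H_\eta H_\theta^{-1/2}$ has norm at most $C|\eta|$. For large $N$, both $F_{\theta\pm\eta}$ are therefore strictly convex, and (S7) always holds. Multiplying their densities gives

$$\int\sqrt{p_{\theta+\eta}\,p_{\theta-\eta}}=\mathbb E_\theta\Big[e^{-\eta\cdot G\eta/2}\det(I-B^2)^{1/2}\Big]\ge e^{-CN|\eta|^2}=e^{-C}.$$

The inequality uses Jensen's inequality, the bound $\mathbb E\|G\|\le CN$, and the fact that $B$ has dimension $4N$. By Cauchy–Schwarz, $\int\min(p_{\theta+\eta},p_{\theta-\eta})\ge e^{-2C}/2$.

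For any estimate, the squared errors along $\eta$ relative to $\theta+\eta$ and $\theta-\eta$ sum to at least $2|\eta|^2$. The two mean-square errors therefore sum to at least $e^{-2C}/N$, which proves Theorem 3. ∎

## Methods References

[19] Wong, W. H. and Shen, X. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Stat.* **23**, 339 (1995).

[20] Carbery, A. and Wright, J. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8**, 233 (2001).

[21] Tsybakov, A. B. *Introduction to Nonparametric Estimation*, Ch. 2 (Springer, 2009).
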